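# A short proof that symmetric cube $L$-functions for $\mathrm{GL}_2$ are entire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kim and Shahidi that the completed symmetric cube $L$-function of a non-monomial cuspidal representation of $\mathrm{GL}_2$ over a number field is entire. The residue of Langlands' intertwining operator for $G_2$ is positive. We show that, to the right of $s=\frac12$, changing the test vector at a single prime reverses its sign. The proof uses neither the unitary dual of $G_2$ nor the existence of tempered local components.

## 1. Introduction

Let $F$ be a number field with adele ring $\mathbb A$. Let $\pi=\otimes_v\pi_v$ be a unitary cuspidal representation of $\mathrm{GL}_2(\mathbb A)$ with central character $\omega$. It is *monomial* if $\pi\cong\pi\otimes\eta$ for some idele class character $\eta\ne1$. Put $\mathrm{Ad}^3=\mathrm{Sym}^3\otimes\det^{-1}$.

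**Theorem** (Kim–Shahidi [KS1, Theorem 4.9]). *If $\pi$ is not monomial, then the completed $L$-functions $L(s,\pi,\mathrm{Sym}^3)$ and $L(s,\pi,\mathrm{Ad}^3)$ are entire. So are their twists by idele class characters, and the corresponding partial $L$-functions.*

### Previous work

Langlands [La1] proved meromorphic continuation using Eisenstein series on $G_2$. Shahidi [Sh1, Sh2] defined the local factors at all places and proved the functional equation. Bump, Ginzburg and Hoffstein [BGH] proved holomorphy of the partial $L$-function for $\operatorname{Re}s>\frac34$ when $F$ contains the cube roots of unity.

The theorem was proved in [KS1]. It also follows from the later and much harder automorphy of the symmetric cube [KS2]. The simplest earlier proofs I know are those of [KS1], which have four steps.

1. Earlier results, including Rankin–Selberg theory for $\mathrm{GL}_2\times \mathrm{GL}_3$, reduce the problem to the interval $[\frac12,1)$.
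2. The image of each normalized local intertwining operator is shown to be irreducible. This identifies the residual representation that a pole would produce.
3. Muić's classification of the unitary dual of $p$-adic $G_2$ [Mu] restricts the local components of that representation.
4. Ramakrishnan's theorem on the existence of tempered places [Ra] gives a contradiction.

A variant sketched in [KS1] replaces step 4 by a weaker estimate, at the price of a deeper use of [Mu].

### What is new

The proof below needs none of these four steps. Its core consists of two short calculations: an eigenvalue of a local intertwining operator (Lemma 2), and an inequality between Euler factors for $\mathrm{GL}_2$ (Lemma 3). They exclude all poles $s>\frac12$ at once.

We quote only the continuation and functional equation, basic properties of intertwining operators, and classical facts about $\mathrm{GL}_1$ and $\mathrm{GL}_2$. These inputs are stated in §2, and all predate [KS1]. The only bound on local exponents that we use is the trivial one, $r<\frac12$.

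Several ideas are borrowed. Excluding a global pole by positivity at one place is Kim's idea [Ki]. Lapid and Rallis [LR] used positivity of the residue to study central values. Testing signs on representations of the finite Hecke algebra is standard in the study of unitarity [BM], and our test vector corresponds to one of the linear characters of that algebra studied in [BBF]. The rank-one invertibility used in Lemma 4 also appears in [KS1, Proposition 3.2], which is credited there to Žampera.

## 2. Notation and standard facts

### 2.1. $L$-functions

For a quasi-character $\xi$ of $F_v^\times$, define $e(\xi)\in\mathbb R$ by $|\xi|=|\cdot|^{e(\xi)}$. Tate's factor $L(s,\xi)$ has no zeros, and it has no poles for $\operatorname{Re}s+e(\xi)>0$.

Write $L_v(s)=L(s,\pi_v,\mathrm{Ad}^3)$ for the local factors of [Sh2], which are the ones used in [KS1]. Put $\Lambda(s,\pi)=\prod_vL_v(s)$. A superscript $S$ omits the factors in a finite set $S$ of places containing the archimedean and ramified ones.

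**(A) Local factors.** Each $\pi_v$ is either tempered, or an irreducible principal series $\mathrm{Ind}(\mu|\cdot|^{r},\mu|\cdot|^{-r})$ with $\mu$ unitary and $0<r<\frac12$. The function $1/L_v(s)$ is entire. In the tempered case $L_v(s)$ is holomorphic for $\operatorname{Re}s>0$. In the other case
$$L_v(s)=L(s-3r,\mu)\,L(s-r,\mu)\,L(s+r,\mu)\,L(s+3r,\mu).$$

**(B) Functional equation** [La1, Sh2]. The product $\Lambda(s,\pi)$ converges in a right half-plane and continues meromorphically to $\mathbb C$. It satisfies $\Lambda(s,\pi)=\varepsilon(s)\Lambda(1-s,\tilde\pi)$ with $\varepsilon(s)$ entire and nowhere zero. Here $\tilde\pi\cong\pi\otimes\omega^{-1}$.

**(C) The edge of the critical strip.** The Hecke $L$-function $L^S(s,\omega)$ is holomorphic for $\operatorname{Re}s>1$ and has no zeros in $\operatorname{Re}s\geq1$. The Euler products $\zeta_F^S(s)$, $L^S(s,\pi\times\tilde\pi)$ and $L^S(s,\pi)$ converge for $\operatorname{Re}s>1$. At $s=1$ the first two have simple poles, and the third is holomorphic and nonzero [JS1, JS2].

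### 2.2. The global intertwining operator

Let $G$ be the split group of type $G_2$, with Borel subgroup $B$, Weyl group $W$ and standard maximal compact subgroup $K=\prod_v K_v$. Let $\alpha$ be the long simple root and $\beta$ the short one. Let $P=MN$ be the standard parabolic subgroup whose Levi factor has roots $\pm\alpha$. Identify $M$ with $\mathrm{GL}_2$ so that
$$\alpha(\mathrm{diag}(x_1,x_2))=x_1/x_2,\qquad \beta(\mathrm{diag}(x_1,x_2))=x_2 .$$

Let $w=w_\beta w_\alpha w_\beta w_\alpha w_\beta$ be the reflection in the root $\alpha+2\beta=\det$. Represent it by the standard Weyl element of the $\mathrm{SL}_2$ attached to that root. This element centralizes the derived group of $M$ and inverts its centre, so $w^{-1}mw=(\det m)^{-1}m$ for $m\in M$.

Twisting $\pi$ by $|\det|^{it}$ only translates $\Lambda(s,\pi)$ vertically. *We therefore assume that $\omega$ is trivial on the diagonally embedded $\mathbb R_{>0}\subset F_\infty^\times$.*

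Let $V_\pi=\otimes_v V_v$ be the space of $K$-finite vectors in the normalized induced representation $\mathrm{Ind}_{P(\mathbb A)}^{G(\mathbb A)}\pi$. We regard these vectors as functions on $K$ with values in cusp forms. Integrating the Petersson product over $K$ gives an inner product, which is a tensor product of local inner products. If $\pi\not\cong\tilde\pi$, then $V_\pi\perp V_{\tilde\pi}$.

Each $f\in V_\pi$ extends to a section $f_s$ of $\mathrm{Ind}(\pi\otimes|\det|^s)$. For $\operatorname{Re}s$ large, define $A(s):V_\pi\to V_{\tilde\pi}$ by
$$(A(s)f)_{-s}(g)=\int_{N(\mathbb A)}f_s(w^{-1}ng)\,dn .$$
Then $A(s)=\otimes_vA_v(s)$, where $A_v(s)$ is the same integral over $N(F_v)$. If $\omega=1$, conjugation by $w$ fixes every cusp form in $\pi$, and each $A_v(s)$ maps $V_v$ to itself.

**(D) Continuation and Langlands' formula** [La1, La2, MW]. For each $f$, the function $A(s)f$ takes values in a finite-dimensional space and continues meromorphically to $\mathbb C$. Suppose $f=\otimes_v f_v$, where $f_v$ is the normalized spherical vector $f_v^+$ for $v\notin S$. Then
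$$A(s)f=\frac{L^S(s)\,L^S(2s,\omega)}{L^S(s+1)\,L^S(2s+1,\omega)}\ \bigotimes_{v\in S}A_v(s)f_v\otimes\bigotimes_{v\notin S}\tilde f_v^+ .\tag{1}$$
Here $L^S(s)=\prod_{v\notin S}L_v(s)$, and $\tilde f_v^+$ is the spherical vector of the target.

**(E) The Maass–Selberg relation** [Ar, §4]. Fix $f\in V_\pi$ and a sufficiently large $Y>0$. If $s=\sigma+it$ with $\sigma>0$ and $t\neq0$, then, away from poles,
$$Y^{2\sigma}\|f\|^2-Y^{-2\sigma}\|A(s)f\|^2-\frac{2\sigma}{t}\operatorname{Im}\big(Y^{-2it}\langle A(s)f,f\rangle\big)\ \ge\ 0.\tag{2}$$
Indeed, the left side is a positive multiple of the squared $L^2$-norm of the truncated Eisenstein series attached to $f$.

### 2.3. Local intertwining operators

Let $\chi$ be a quasi-character of the torus over $F_v$. For a simple root $\gamma$, write $T_\gamma:\mathrm{Ind}_B^G\chi\to\mathrm{Ind}_B^G(w_\gamma\chi)$ for the standard rank-one operator. Call $\xi=\chi\circ\gamma^\vee$ its *parameter*.

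Suppose $\pi_v=\mathrm{Ind}(\mu_1,\mu_2)$. Induction in stages identifies $\mathrm{Ind}_P^G(\pi_v\otimes|\det|^s)$ with $\mathrm{Ind}_B^G\chi_s$, where
$$\chi_s(\mathrm{diag}(x_1,x_2))=\mu_1(x_1)\mu_2(x_2)|x_1x_2|^s .$$
On restrictions to $K_v$ this identification does not depend on $s$. The reduced expression for $w$ gives
$$A_v(s)=T_\beta T_\alpha T_\beta T_\alpha T_\beta .\tag{3}$$
From right to left, the five factors correspond to the following roots of $N$ and have the following parameters.

| factor | root | coroot, evaluated at $x$ | parameter |
|---|---|---|---|
| $T_\beta$ | $\beta$ | $\mathrm{diag}(x^{-1},x^2)$ | $\xi_1=\mu_1^{-1}\mu_2^2\lvert\cdot\rvert^s$ |
| $T_\alpha$ | $\alpha+3\beta$ | $\mathrm{diag}(1,x)$ | $\xi_2=\mu_2\lvert\cdot\rvert^s$ |
| $T_\beta$ | $\alpha+2\beta$ | $\mathrm{diag}(x,x)$ | $\xi_3=\mu_1\mu_2\lvert\cdot\rvert^{2s}$ |
| $T_\alpha$ | $2\alpha+3\beta$ | $\mathrm{diag}(x,1)$ | $\xi_4=\mu_1\lvert\cdot\rvert^s$ |
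| $T_\beta$ | $\alpha+\beta$ | $\mathrm{diag}(x^2,x^{-1})$ | $\xi_5=\mu_1^2\mu_2^{-1}\lvert\cdot\rvert^s$ |

**(F) Convergence** (see [Sh3]). If $\pi_v$ is tempered, the integral $A_v(s)$ converges absolutely for $\operatorname{Re}s>0$. For principal series, the intertwining integral attached to a reduced word converges absolutely when all its parameters have $e(\xi)>0$.

In these ranges the operator is holomorphic and is nowhere the zero operator. For the last point, apply it to a section whose restriction to the domain of integration is a bump function, and use the density of $K_v$-finite vectors.

**(G) Rank one** (see [GJ, §4]). The operator $T_\gamma^*=T_\gamma/L(0,\xi)$ is entire in $\chi$. The composite of $T_\gamma^*$ at $\chi$ with $T_\gamma^*$ at $w_\gamma\chi$ is a nonzero scalar times $L(1,\xi)^{-1}L(1,\xi^{-1})^{-1}$. In particular, $T_\gamma^*$ is bijective if $|e(\xi)|<1$.

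**(H) Casselman's formulas** [Ca, Theorem 3.4]. Let $v$ be finite, with uniformizer $\varpi$ and residue field of order $q$, and let $\chi$ be unramified. Let $J\subset K_v$ be the Iwahori subgroup. For $y\in W$, let $\phi_y$ be the section whose restriction to $K_v$ is the characteristic function of $JyJ$. Put
$$z=\xi(\varpi),\qquad c(z)=\frac{1-q^{-1}z}{1-z}.$$
If $\ell(w_\gamma y)>\ell(y)$, then
$$T_\gamma\phi_y=(c(z)-1)\phi_y+q^{-1}\phi_{w_\gamma y},\qquad T_\gamma\phi_{w_\gamma y}=\phi_y+(c(z)-q^{-1})\phi_{w_\gamma y}.$$

## 3. Poles of the intertwining operator

The first lemma is well known. We include its deduction from (2).

**Lemma 1 (residues are positive).** *Suppose $A(s)f$ has a pole at $s_0$, with $\operatorname{Re}s_0>0$. Then $\pi\cong\tilde\pi$, the point $s_0$ is real, the pole is simple, and its residue $R$ satisfies $\operatorname{Re}\langle R,f\rangle>0$.*

*Proof.* Near $s_0$, inequality (2) and Cauchy–Schwarz give
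$$\|A(s)f\|^2\le C+C\,|t|^{-1}\|A(s)f\|$$
for some constant $C$. The last term can be omitted if $\pi\not\cong\tilde\pi$, since then $\langle A(s)f,f\rangle=0$. A pole therefore forces $\pi\cong\tilde\pi$ and $s_0\in\mathbb R$. The pole is simple because $\|A(s_0+it)f\|=O(1/|t|)$.

Now put $s=s_0+it$ in (2), so that $A(s)f=R/(it)+O(1)$. Multiplying by $t^2$ and letting $t\to0$ gives
$$2s_0\operatorname{Re}\langle R,f\rangle\ge Y^{-2s_0}\|R\|^2>0.\qquad\square$$

In the next two lemmas we assume $\omega=1$. At a finite unramified place $v$, let $\{a,a^{-1}\}$ be the Satake parameter of $\pi_v$ and put $\lambda_v=a+a^{-1}$. By (A), $\lambda_v$ is real and $|\lambda_v|<q^{1/2}+q^{-1/2}$.

**Lemma 2 (a vector that reverses the sign).** *Let $\omega=1$, and let $v$ be a finite unramified place with $-1<\lambda_v<2$. There are a nonzero vector $f_v^-\in V_v$ and scalar meromorphic functions $m(s)$ and $\rho(s)$ such that*
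$$A_v(s)f_v^+=m(s)f_v^+,\qquad A_v(s)f_v^-=\rho(s)\,m(s)f_v^-,$$
*and $\rho(s)$ is finite and negative for every real $s>\frac12$.*

*Proof.* By (H), whenever $\ell(w_\gamma y)>\ell(y)$,

- $T_\gamma$ multiplies $\phi_y+\phi_{w_\gamma y}$ by $c(z)$;
- $T_\gamma$ multiplies $\phi_y-q^{-1}\phi_{w_\gamma y}$ by $c(z)-1-q^{-1}=c(z)\dfrac{qz-1}{q-z}$.

Let $n(y)$ be the number of occurrences of $w_\beta$ in a reduced word for $y\in W$. This is well defined: only the longest element has two reduced words, and each contains $w_\beta$ three times. The spherical vector is $f_v^+=\sum_y\phi_y$. Define
$$f_v^-=\sum_{y\in W}(-q)^{-n(y)}\phi_y .$$

Pairing $y$ with $w_\alpha y$ writes $f_v^-$ as a combination of vectors of the first kind for $\gamma=\alpha$. Pairing $y$ with $w_\beta y$ writes it as a combination of vectors of the second kind for $\gamma=\beta$. The vector $f_v^+$ is a sum of vectors of the first kind for either root.

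So every factor in (3) multiplies each of $f_v^+$ and $f_v^-$ by a scalar. The two scalars agree for $T_\alpha$, and they differ by the factor $(qz-1)/(q-z)$ for $T_\beta$. By the table, the three factors $T_\beta$ have
$$z=a^{-3}q^{-s},\qquad q^{-2s},\qquad a^3q^{-s}.$$
Multiplying the three ratios and writing $\tau=a^3+a^{-3}$, we obtain
$$\rho(s)=\frac{q^{1-2s}-1}{q-q^{-2s}}\cdot\frac{q^{1-s}+q^{s-1}-\tau}{q^{1+s}+q^{-1-s}-\tau}.\tag{4}$$

For $s>\frac12$ the first fraction is negative. The numerator and denominator of the second are both at least
$$2-\tau=(2-\lambda_v)(1+\lambda_v)^2>0.\qquad\square$$

**Lemma 3 (such places exist).** *If $\omega=1$, then $-1<\lambda_v<2$ for infinitely many $v$.*

*Proof.* Suppose not. Then for all $v$ outside some finite set $S$ we have $(\lambda_v+1)(\lambda_v-2)\ge0$, and hence
$$\lambda_v\le\lambda_v^2-2<q+q^{-1}.$$
For such $v$, with $s>1$ and $X=q^{-s}$, it follows that
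$$L(s,\pi_v\times\tilde\pi_v)=\frac{(1-X)^{-2}}{1-(\lambda_v^2-2)X+X^2}\ \ge\ \frac{(1-X)^{-2}}{1-\lambda_vX+X^2}>0 .$$
Taking the product over $v\notin S$ gives
$$L^S(s,\pi\times\tilde\pi)\ge\zeta_F^S(s)^2L^S(s,\pi)>0\qquad(s>1).$$
By (C), the left side has a simple pole at $s=1$, while $\zeta_F^S(s)^2L^S(s,\pi)$ has a double pole. This is a contradiction. $\square$

**Proposition.** *Let $\pi$ be non-monomial and let $f\in V_\pi$. If $A(s)f$ has a pole at $s_0$ with $\operatorname{Re}s_0\ge\frac12$, then $\omega=1$, $s_0=\frac12$, and the pole is simple.*

*Proof.* By Lemma 1 the pole is real and simple, and $\pi\cong\tilde\pi\cong\pi\otimes\omega^{-1}$. Since $\pi$ is not monomial, $\omega=1$.

Suppose $s_0>\frac12$. The vector $f$ is spherical at almost every place. By Lemma 3 we can choose a finite unramified place $v$ with $-1<\lambda_v<2$ such that $f=f_v^+\otimes f'$, where $f'\in\otimes_{u\ne v}V_u$. Put $g=f_v^-\otimes f'$. By Lemma 2,
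$$A(s)f=f_v^+\otimes h(s),\qquad A(s)g=\rho(s)\,f_v^-\otimes h(s)$$
with the same vector-valued function $h$. These identities hold for $\operatorname{Re}s$ large, and hence everywhere by meromorphic continuation.

Thus $h$ has a simple pole at $s_0$; call its residue $h_0$. Since $\rho(s_0)\neq0$, the function $A(s)g$ also has a pole at $s_0$. Lemma 1, applied to $f$ and to $g$, gives
$$\|f_v^+\|^2\operatorname{Re}\langle h_0,f'\rangle>0,\qquad \rho(s_0)\,\|f_v^-\|^2\operatorname{Re}\langle h_0,f'\rangle>0 .$$
These inequalities are incompatible, because $\rho(s_0)<0$. $\square$

## 4. Proof of the theorem

To treat the completed $L$-function, we must check that the local operators detect the poles of the local factors.

**Lemma 4.** *Let $v$ be any place and let $\operatorname{Re}s_0\ge\frac12$. There is $f_v\in V_v$ such that $A_v(s)f_v/L_v(s)$ is holomorphic and nonzero at $s_0$.*

*Proof.* If $\pi_v$ is tempered, this follows from (A) and (F).

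Otherwise $\pi_v=\mathrm{Ind}(\mu|\cdot|^r,\mu|\cdot|^{-r})$ with $0<r<\frac12$. Put $\sigma=\operatorname{Re}s_0$. At $s_0$ the exponents $e(\xi_1),\dots,e(\xi_5)$ are
$$\sigma-3r,\qquad \sigma-r,\qquad 2\sigma,\qquad \sigma+r,\qquad \sigma+3r.$$
The last four are positive. If the first is also positive, (A) and (F) again suffice.

In the remaining case $-1<\sigma-3r\le0$. By (3) and (A),
$$\frac{A_v(s)}{L_v(s)}=\frac{T_\beta T_\alpha T_\beta T_\alpha}{L(s-r,\mu)\,L(s+r,\mu)\,L(s+3r,\mu)}\circ T_\beta^* .$$
At $s_0$ the operator $T_\beta^*$ is holomorphic and bijective by (G). The other factor is holomorphic and nonzero by (F). So their composite is holomorphic and nonzero. $\square$

*Proof of the theorem.* For an idele class character $\eta$ we have
$$L(s,\pi,\mathrm{Ad}^3\otimes\eta)=\Lambda(s,\pi\otimes\eta),\qquad L(s,\pi,\mathrm{Sym}^3\otimes\eta)=\Lambda(s,\pi\otimes\omega\eta).$$
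After a shift in $s$ we may take $\eta$ unitary. Twists of $\pi$, including $\tilde\pi$, are non-monomial. Removing local factors creates no poles, by (A). By the functional equation (B), it therefore suffices to show that $\Lambda(s,\pi)$ is holomorphic in $\operatorname{Re}s\ge\frac12$ for every non-monomial $\pi$, normalized as in §2.2.

Suppose it has a pole $s_0$ there. Since $\Lambda(s,\pi)$ is holomorphic far to the right, we may choose $s_0$ so that $s_0+1$ is not a pole. Take $f=\otimes_v f_v$, with $f_v$ given by Lemma 4 for $v\in S$ and $f_v=f_v^+$ for $v\notin S$. Formula (1) becomes
$$A(s)f=\frac{\Lambda(s,\pi)\,L^S(2s,\omega)}{L^S(s+1)\,L^S(2s+1,\omega)}\;b(s),$$
where the vector-valued function $b(s)$ is holomorphic and nonzero at $s_0$.

The denominator is holomorphic at $s_0$, by the choice of $s_0$ together with (A) and (C). The factor $L^S(2s,\omega)$ does not vanish at $s_0$, by (C). Hence $A(s)f$ has a pole at $s_0$.

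By the Proposition, $\omega=1$, $s_0=\frac12$, and this pole is simple. But then $L^S(2s,\omega)=\zeta_F^S(2s)$ also has a pole at $s_0$, so the pole of $A(s)f$ has order at least two. This contradiction proves the theorem. $\blacksquare$
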